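\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\Sch{\mathscr S}
\def\TE{T_{\mathrm{Ehr}}}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1:}}
\newcommand{\step}[1]{\smallskip\textbf{#1}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Sharp minimal time for the bilinear control\\ of semiclassical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum particle on the line, in a subquadratic potential, is steered by a uniform
electric field of arbitrary strength. Beauchard, Coron and Teismann showed that approximate
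control takes a positive time, and asked for a characterization of this time. We compute
its leading term in the semiclassical limit. The unit is an Ehrenfest time
$\Lambda^{-1}\log(1/\hbar)$, where $\Lambda$ depends only on the range of $V''$. In this
unit, the minimal time between two states is the least cost of a circuit of Gaussian
operators and polynomial phases that connects them, a phase of degree $k$ costing $1-2/k$.
This holds for every anharmonic potential that is not concave, as long as the cost is at
most $1$. For all other pairs of states the minimal time lies between $1$ and $2$, and it
equals $1$ for a class of potentials that is dense among those bounded below.
\end{abstract}

\section{Introduction}

\subsection{Main result}

This article concerns the control system
\begin{equation}\label{Schro}
\left\lbrace\begin{array}{ll}
i\partial_t\psi(t,x)=\Big(-\frac12\partial_x^2+\eta^{-2}V(\eta x)-E(t)x\Big)\psi(t,x)\,,
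 &(t,x)\in(0,T)\times\R\,,\\[2pt]
\psi(0,x)=\psi_0(x)\,,&x\in\R\,.
\end{array}\right.
\end{equation}
The state $\psi(t)$ lies in the unit sphere $\mathcal S$ of $L^2(\R,\C)$. The control $E$
is real and piecewise continuous, with no bound on its size. The parameter $\eta\in(0,1]$
is the ratio of the width of the wave packet to the length scale of the potential. In the
variable $\eta x$, \eqref{Schro} is the Schr\"odinger equation with potential $V$ and Planck
constant $\hbar=\eta^2$. The same scaling describes atoms in optical tweezers and lattices,
and transmon circuits \cite{GPRR}. We assume throughout that $V$ is real and that
\begin{equation}\label{AssV}
V\in C^\infty(\R),\qquad V^{(j)}\in L^\infty(\R)\ \ \forall j\geqslant2,\qquad
V''\text{ is not constant},\qquad\sup V''>0 .
\end{equation}
Equation \eqref{Schro} then has a unitary propagator $U(t,s)$, which preserves the Schwartz
space \cite{Fujiwara,Carles}. For $\psi_0,\psi_f\in\mathcal S$, the minimal time for
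$\epsilon$-approximate control is
$$T_\eta(\psi_0,\psi_f,\epsilon):=\inf\big\{T\geqslant0\,;\
\|U(T,0)\psi_0-\psi_f\|<\epsilon\text{ for some }E\big\}.$$
Our starting point is the following result of Beauchard, Coron and Teismann, which holds in
every dimension and needs only the first two conditions in \eqref{AssV}.

\begin{thm}[\cite{BCT14}]\label{thm:BCT}
If $\psi_0$ is a coherent state and $|\psi_f|$ is not a Gaussian function, then
$T_\eta(\psi_0,\psi_f,\epsilon)>0$ for $\epsilon$ small enough.
\end{thm}

The characterization of this minimal time is posed as an open problem in \cite{BCT14}. We
address it in the limit $\eta\to0$. The answer involves one quantity that depends only on
$V$ and one that depends only on the states.

The first is the largest rate of parametric amplification,
$$\Lambda:=\lim_{t\to+\infty}\frac1t\log\sup_a\|A_a(t)\|\,,$$
where $a$ ranges over piecewise continuous functions and $A_a(t)\in SL_2(\R)$ is the
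resolvent of $\ddot y+V''(a(t))y=0$. The limit exists by submultiplicativity. It depends
only on $\inf V''$ and $\sup V''$, and it is positive (Section \ref{subsec:jets}). If
$\inf V''=-\lambda^2<0$ and $\sup V''\leqslant3\lambda^2$, then $\Lambda=\lambda$, as one
sees by differentiating $\lambda^2y^2+\dot y^2$. For instance $\Lambda=1$ for $V=-\cos x$.
The \emph{Ehrenfest time} of the control system is
$$\TE:=\frac1\Lambda\log\frac1\hbar=\frac2\Lambda\log\frac1\eta\,.$$

For the second quantity, call \emph{Gaussian} the unitary operators that act by conjugation
as affine maps of position and momentum. A \emph{circuit} is a product
$$G=M_r\,e^{iS_r(x)}M_{r-1}\cdots M_1\,e^{iS_1(x)}M_0\,,\qquad r\geqslant0\,,$$
where the $M_j$ are Gaussian and $S_j$ is a real polynomial of degree $k_j\geqslant3$. Its
\emph{cost} is $\sum_j(1-2/k_j)$. Given $\psi_0,\psi_f\in\mathcal S$, we set
$$c(\epsilon):=\inf\big\{\text{cost of }G\,;\ \|G\psi_0-\psi_f\|<\epsilon\big\}.$$
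This function is monotone, hence continuous outside a countable set.

One part of our result uses an additional assumption.
\begin{itemize}
\item[(H)] There exist $\kappa\geqslant0$ and $r_0>0$ such that, for every $d$, every real
polynomial of degree $\leqslant d$ that is close enough to the constant $\kappa$ coincides
on $[-r_0,r_0]$ with $\int V''(a+\cdot)\,d\mu(a)$, for some probability measure $\mu$.
\end{itemize}
It holds for every $V=\kappa x^2/2+w$ with $\kappa\geqslant0$ and
$0\neq w\in C_c^\infty(\R)$. Moreover, every $V$ that is bounded below satisfies (H) after
an arbitrarily small $C_c^\infty$ perturbation (Proposition \ref{Prop:H}).

\begin{thm}\label{thm:Main}
Let $V$ satisfy \eqref{AssV}, let $\psi_0,\psi_f\in\mathcal S$, and let
$\epsilon\in(0,\sqrt2)$ be a continuity point of $c$. Then
\begin{equation}\label{bounds}
\min\{1,c(\epsilon)\}\leqslant\liminf_{\eta\to0}\frac{T_\eta(\psi_0,\psi_f,\epsilon)}{\TE}
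\leqslant\limsup_{\eta\to0}\frac{T_\eta(\psi_0,\psi_f,\epsilon)}{\TE}\leqslant c(\epsilon)<2\,.
\end{equation}
If $c(\epsilon)\leqslant1$, or if $V$ satisfies \emph{(H)}, then
\begin{equation}\label{formula}
\lim_{\eta\to0}\frac{T_\eta(\psi_0,\psi_f,\epsilon)}{\TE}=\min\{1,c(\epsilon)\}\,.
\end{equation}
\end{thm}

There is no spectral assumption on $V$ and no regularity assumption on the states. A circuit
of cost $<1$ has at most two phases. If it has two, their degrees are $(3,3)$, $(3,4)$ or
$(3,5)$ up to order, with costs $2/3$, $5/6$ and $14/15$. The minimal time is therefore
quantized: the limit \eqref{formula} is one of the numbers
$$0,\quad\frac13,\quad\frac12,\quad\frac35,\quad\frac23,\quad\dots,\quad1-\frac2n,\quad\dots,\quad1 .$$

The lower bound comes from a classification of what can be done before the Ehrenfest time.

\begin{thm}\label{thm:Limits}
Let $V$ satisfy \eqref{AssV}, $0<\tau<1$ and $\eta_n\to0$. Let $U_n$ be a propagator of
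\eqref{Schro} with $\eta=\eta_n$, for an arbitrary control, over a time
$T_n\leqslant\tau\TE(\eta_n)$. If $U_n$ converges weakly to an operator $U_\infty\neq0$, then
$U_\infty$ is a circuit of cost $\leqslant\tau$.
\end{thm}

In the setting of Theorem \ref{thm:BCT} we obtain the following, where $h_0,h_1,\dots$ are
the Hermite functions.

\begin{cor}\label{cor}
Let $V$ satisfy \eqref{AssV} and $\psi_0=h_0$.
\begin{itemize}
\item[(a)] If $\psi_f$ is not a Gaussian state, then
$\liminf_{\eta\to0}T_\eta/\TE\geqslant1/3$ for small $\epsilon$.
\item[(b)] If $\psi_f=e^{iS}h_0$ with $S$ a real polynomial of degree $k\geqslant3$, then
$T_\eta/\TE\to1-2/k$ for small $\epsilon$.
\item[(c)] If $\psi_f=h_n$ with $n\geqslant1$, then
$\lim_{\epsilon\to0}\liminf_{\eta\to0}T_\eta/\TE\geqslant1$, with equality under \emph{(H)}.
\end{itemize}
\end{cor}

We do not know whether (H) is needed in \eqref{formula} when $c(\epsilon)>1$. We treat
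neither fixed $\eta$ nor higher dimensions.

\subsection{Bibliographical comments}

\subsubsection{Minimal time and small-time control}

For quadratic $V$, system \eqref{Schro} is not approximately controllable \cite{MR}. Under
spectral conditions it is so in large time \cite{BCCS}. Theorem \ref{thm:BCT} was extended to
all initial states in \cite{BCT18}, where it is also shown that the minimal time can be
arbitrarily large. Other obstructions are obtained by WKB methods in \cite{BBS}. These works
give lower bounds. To our knowledge, no matching upper bound was known for \eqref{Schro}. For
finite-dimensional systems, see \cite{AC,CM}.

Additional control potentials allow control in small time \cite{DN,BP1,BP2}. We borrow from
these articles the conjugation by fast phases and the use of the bracket
$(f,g)\mapsto f'g'$. The idea of connecting two states by phases and gradient flows, used in
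Section \ref{subsec:end}, is due to Beauchard and Pozzoli \cite{BP2}. Semiclassical control
of densities, by boundary controls, is studied in \cite{CXZ}.

\subsubsection{Wave packets on logarithmic time scales}

Along a trajectory with Lyapunov exponent $\lambda$, the Gaussian approximation holds up to
the time $\frac1{6\lambda}\log\frac1\hbar$ \cite{CR,HJ}. Egorov's theorem and WKB
descriptions last longer \cite{BR,SVT}, and the packet may become macroscopic at the time
$\frac1{2\lambda}\log\frac1\hbar$. Theorem \ref{thm:Limits} goes up to twice this time,
uniformly in the control. Propositions \ref{Prop:exp} and \ref{Prop:stretch} are in the spirit
of \cite{BR} and \cite{SVT}, respectively. That squeezing amplifies a weak nonlinearity is
known in physics, see for instance \cite{RRSS}. Optimal controls for this model are computed
numerically in \cite{GPRR}.

\subsubsection{Circuits}

Gaussian operators and polynomial phases are standard gates of continuous-variable quantum
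computation \cite{LB}. They correspond to Dixmier's generators of the automorphism group of
the Weyl algebra \cite{Dixmier}. Degenerations of such products, in the commutative case, are
studied in \cite{Furter}. The field of asymptotic numbers in Section \ref{subsec:alg} is
Robinson's \cite{LR}. The semigroup arguments in Section \ref{subsec:jets} are of a classical
type \cite{HHL,Jurdjevic}.

\subsection{Notations}

We write $L:=\log(1/\eta)$, $D:=-i\partial_x$ and $z:=(x,D)$, so that $[x,D]=i$. The $L^2$
norm is $\|\cdot\|$, the Schwartz space is $\Sch$, and
$\|\phi\|_m:=\sum_{j+k\leqslant m}\|x^jD^k\phi\|$. A \emph{word} is a monomial in two
noncommuting letters. A \emph{Weyl operator} is an operator $e^{i(\alpha x+\beta D+\gamma)}$
with $\alpha,\beta,\gamma\in\R$. For an increasing diffeomorphism $\Theta$ we set
$\Theta_*\phi:=(\phi/\sqrt{\Theta'})\circ\Theta^{-1}$, and
$$\cD_R\phi(x):=R^{-1/2}\phi(x/R)\,,\qquad
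\mathcal F_b\phi(x):=\sqrt{|b|/2\pi}\int e^{-ibxy}\phi(y)\,dy\,.$$
Finally,
$$W_a(x):=V(a+x)-V(a)-V'(a)x\,,\qquad H_a:=\tfrac12D^2+\eta^{-2}W_a(\eta x)\,,\qquad
K:=1+\|V''\|_\infty>\Lambda\,.$$

\section{Proof of Theorem \ref{thm:Limits}}

We follow position and momentum in the Heisenberg picture, as series in $x$ and $D$. Their
size is $\eta^{-f(t)}$ for a Lipschitz function $f$. The main point is that each excursion of
$f$ away from $0$ produces a single polynomial phase, whose degree is limited by the duration
of the excursion.

Section \ref{subsec:exp} contains the basic estimate, and Section \ref{subsec:alg} puts it in
algebraic form. In Section \ref{subsec:size} we prove that $f$ stays below $1$ and returns to
$0$. Excursions are studied in Section \ref{subsec:exc}, and we conclude in Section
\ref{subsec:concl}.

\subsection{Expansion of position and momentum}\label{subsec:exp}

Let $x_c$ solve Newton's equation $\ddot x_c+\eta^{-1}V'(\eta x_c)=E(t)$. Translating by
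$(x_c,\dot x_c)$ with a Weyl operator turns \eqref{Schro} into $i\partial_t\psi=H_{a(t)}\psi$,
where $a=\eta x_c$. Let $\cU(t)$, $t\in\R$, be the propagator of this equation from time $0$.

\begin{Prop}\label{Prop:exp}
There is a formal series $B=\sum_{j\geqslant1}B_j$, depending on $t$, with the following
properties. Each $B_j$ is a pair of real linear combinations of words of length $j$, with
coefficients $O(\eta^{j-1}e^{j\Lambda'|t|})$ for every $\Lambda'>\Lambda$, and
$B_1\in SL_2(\R)$. For every word $w$ of length $j\leqslant k$,
$$\big\|w(z)\,\cU(t)\phi-\cU(t)\,[w(B)]_{\leqslant k}(z)\,\phi\big\|\leqslant
C_k\,\eta^{-j}\big(\eta e^{K|t|}\big)^{k+1}\|\phi\|_{k+1}\,,\qquad\forall\phi\in\Sch\,,$$
where $[\cdot]_{\leqslant k}$ keeps the words of length $\leqslant k$. The constants do not
depend on $a(\cdot)$, $t$ or $\eta$.
\end{Prop}

\pf{Proposition \ref{Prop:exp}} We have $\frac d{dt}\,\cU^*w\,\cU=\cU^*(\partial w)\,\cU$,
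where $\partial$ is the derivation given by $\partial x=D$ and
$\partial D=-\eta^{-1}W_a'(\eta x)$. For $q\geqslant0$,
\begin{equation}\label{Taylor}
\eta^{-1}W_a'(\eta x)=\sum_{l=1}^q\eta^{l-1}\frac{V^{(l+1)}(a)}{l!}x^l+\eta^qx^{q+1}r_q(\eta x)\,,
\end{equation}
where $r_q$ and its derivatives are bounded uniformly in $a$, and
$|r_0|\leqslant\|V''\|_\infty$.

\step{Step 1: A rough bound.} Let $N_j(t)$ be the maximum of $\|w(z)\cU(t)\phi\|$ over the
words of length $j$. Use \eqref{Taylor} with $q=0$ and commute $r_0(\eta x)$ to the left,
which only adds shorter words. This gives $|\dot N_j|\leqslant jKN_j+C_j\sum_{l<j}N_l$ almost
everywhere. By induction, $\|\cU(t)\phi\|_j\leqslant C_je^{jK|t|}\|\phi\|_j$.

\step{Step 2: A triangular system.} Let $Y_j(t)$ be the vector formed by the
$\eta^j\,\cU^*w(z)\,\cU\phi$, for $w$ of length $j\leqslant k$. By \eqref{Taylor} with
$q=k+1-j$ and Step 1,
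$$\dot Y_j=\sum_{l=j}^kC_{jl}(t)Y_l+O\big((\eta e^{K|t|})^{k+1}\|\phi\|_{k+1}\big)\,,$$
with bounded real matrices $C_{jl}$. The resolvent of $C_{jj}$ is the $j$-th tensor power of
that of $\ddot y+V''(a(t))y=0$, so it is $O(e^{j\Lambda'|t-s|})$. We may take $\Lambda'<K$.
Solving from $j=k$ down to $j=1$, we get
$$Y_j(t)=\sum_{l=j}^kR_{jl}(t)Y_l(0)+O\big((\eta e^{K|t|})^{k+1}\|\phi\|_{k+1}\big)\,,\qquad
R_{jl}(t)=O(e^{l\Lambda'|t|})\,.$$
The matrices $R_{jl}$ do not depend on $k$, and we set $B_l:=\eta^{l-1}R_{1l}$. The matrices
$C_{jl}$ represent a derivation of the truncated free algebra, so the $R_{jl}$ represent an
automorphism of it. Hence the series attached to $w$ is $w(B)$. \fin

\subsection{An algebra of asymptotic observables}\label{subsec:alg}

Fix a free ultrafilter on $\mathbb N$. Until the end of Section 2, limits and estimates in $n$
are understood along it, and the index $n$ is often omitted. For a complex sequence
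$\alpha=(\alpha_n)$, let
$$\nu(\alpha):=\lim\frac{\log|\alpha_n|}{\log(1/\eta_n)}\,,\qquad\text{so that }\nu(\eta^{-s})=s\,.$$
Then $\nu(\alpha\beta)=\nu(\alpha)+\nu(\beta)$ and
$\nu(\alpha+\beta)\leqslant\max\{\nu(\alpha),\nu(\beta)\}$ on $\{\nu<+\infty\}$. The quotient
$\{\nu<+\infty\}/\{\nu=-\infty\}$ is a valued field. Let $\F$ be its completion and
$\K:=\{\nu\leqslant0\}/\{\nu<0\}$ its residue field, which contains $\C$. Both fields inherit
complex conjugation.

Let $\cA$ be the algebra of series $A=\sum\alpha_{jk}x^jD^k$ with $\alpha_{jk}\in\F$ and
$\nu(\alpha_{jk})\to-\infty$ as $j+k\to\infty$. For $\rho\geqslant0$, set
$$\nu_\rho(A):=\sup_{j,k}\big(\nu(\alpha_{jk})+\rho(j+k)\big)\,,\qquad\nu:=\nu_0\,.$$
The algebra $\cA$ is complete for $\nu$. Each $\nu_\rho$ is lower semicontinuous, and
$\nu_\rho(AA')\leqslant\nu_\rho(A)+\nu_\rho(A')$. If $\nu(A)\leqslant0$, we denote by $\bar A$
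its \emph{reduction} modulo $\{\nu<0\}$. It belongs to the Weyl algebra $\cW(\K)$ of
polynomials in $x$ and $D$. This algebra is simple, and
\begin{equation}\label{centr}
\text{the centralizer of a nonconstant polynomial }q(x)\text{ in }\cW(\K)\text{ is }\K[x]\,.
\end{equation}
Indeed, if $A$ has leading term $p(x)D^k$ with $k\geqslant1$, then $[A,q]$ has leading term
$-ikpq'D^{k-1}$.

Let $Q=(Q_n)$ be a sequence of unitary operators preserving $\Sch$. We say that
$Z=(X,P)\in\cA^2$ \emph{describes} $Q$ if the following holds. For every word $w$, every $M>0$
and every sequence $A=(A_n)$ of polynomials in $z$ of bounded degree with $\nu(A-w(Z))<-M$,
there are $m$ and $C$ such that
$$\|w(z)Q_n\phi-Q_nA_n\phi\|\leqslant C\eta_n^M\|\phi\|_m\,,\qquad\forall\phi\in\Sch\,.$$
All norms are equivalent on polynomials of bounded degree. Hence $Z$ is unique, $X$ and $P$ are
symmetric, and $[X,P]=i$. In particular $\nu(Z):=\max\{\nu(X),\nu(P)\}\geqslant0$. Moreover
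$\|Q\phi\|_k\leqslant\eta^{-k\nu(Z)-o(1)}\|\phi\|_m$ for some $m=m(k)$.

Suppose that $Z$ describes $Q$. Let $\cU_n$ be as in Proposition \ref{Prop:exp}, for times
$|t_n|\leqslant\theta L_n/\Lambda$, where
\begin{equation}\label{smallstep}
\nu(Z)+K\theta/\Lambda<1\,.
\end{equation}
Applied to $Q\phi$, the remainder in Proposition \ref{Prop:exp} is smaller than any given power
of $\eta$ when $k$ is large. Therefore
\begin{equation}\label{step}
\cU Q\text{ is described by }\sum_{j\geqslant1}B_j(Z)\,,\qquad\text{where }
\nu(B_j)\leqslant1-j(1-\theta)\,.
\end{equation}
Here $\nu(B_j)$ refers to the coefficients of $B_j$. The series converges in $\cA$ because
$\nu(Z)+\theta<1$.

\subsection{The size of the wave packet}\label{subsec:size}

From now on $U_n$ is as in Theorem \ref{thm:Limits}. We parametrize $[0,T_n]$ linearly by
$t\in[0,2\tau]$, so that an interval of length $\theta$ lasts at most $\theta L_n/\Lambda$. Let
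$\widetilde U_n(t)$ be the propagator from $0$ to $t$, followed by a Weyl operator chosen so that
$\widetilde U_n(t)h_0$ has zero mean position and momentum.

Let $I\subset[0,2\tau]$ be the largest interval containing $0$ on which $\widetilde U(t)$ is
described by some $Z(t)$ with $f(t):=\nu(Z(t))<1$. We have $Z(0)=z$ and $f(0)=0$. Let $t\in I$,
and let $\theta=|t'-t|$ satisfy \eqref{smallstep} for $Z(t)$. Apply \eqref{step} along the
classical trajectory issued at time $t$ from the mean position and momentum of the evolved state
$h_0$. This gives
\begin{equation}\label{stepZ}
Z(t')=B_0+\sum_{j\geqslant1}B_j(Z(t))\,,\qquad\nu(B_j)\leqslant1-j(1-\theta)\quad(j\geqslant1)\,,
\end{equation}
where the real constant $B_0\in\F^2$ is determined by $\langle Z(t')h_0,h_0\rangle=0$. In
particular $f(t')\leqslant f(t)+\theta$. Thus $f$ is $1$-Lipschitz, and $I=[0,2\tau]$ as soon as
$\sup_If<1$.

Let $Y(t)$ be the reduction of $\eta^{f(t)}Z(t)$. It is nonzero and has zero expectation in $h_0$.
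So each of its nonzero components is nonconstant.

\step{Frames.} Let $s\in I$ with $f(s)=0$. The substitution $\iota_s:A\mapsto A(Z(s))$ is an
endomorphism of $\cA$. It preserves $\nu$, because its reduction is injective by simplicity of
$\cW(\K)$. Starting from $z$ at time $s$ and applying finitely many steps \eqref{stepZ}, we find for
each $t\in I$ a pair $Z^s(t)$ that describes $\widetilde U(t)\widetilde U(s)^*$, with
$\iota_sZ^s(t)=Z(t)$. The case $t=0$ shows that $\iota_s$ is onto. Every element of $\cA$ can thus be
expanded in the \emph{frame} $Z(s)$, and we set $\nu_\rho^s:=\nu_\rho\circ\iota_s^{-1}$.

\begin{Prop}\label{Prop:dir}
Let $J\subset I$ be an interval on which $f>0$, with an endpoint $s\in I$ such that $f(s)=0$. There is
an element $\ell=\bar X(s)\cos\vartheta+\bar P(s)\sin\vartheta$, with $\vartheta$ a real sequence, such
that $Y(t)\in\K[\ell]^2$ for every $t\in J$.
\end{Prop}

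\pf{Proposition \ref{Prop:dir}} The two components of $Y(t)$ commute, since $[X,P]=i$ and $f(t)>0$. For
$t$ close to $s$, \eqref{stepZ} shows that they are real affine functions of $\bar Z(s)$. They are therefore
affine functions of a single $\ell$.

For $t,t'\in J$ at a small distance $\theta$, \eqref{stepZ} and $[X(t),P(t)]=i$ show that the commutator of
a component of $Z(t')$ with a component of $Z(t)$ satisfies
$$\nu\leqslant\sup_{j\geqslant1}\big(1-j(1-\theta)+(j-1)f(t)\big)=\theta<f(t)+f(t')\,.$$
So $Y(t')$ commutes with $Y(t)$. By \eqref{centr}, the property $Y(t)\in\K[\ell]^2$ is locally constant on
$J$. \fin

\begin{Prop}\label{Prop:size}
We have $I=[0,2\tau]$, and $f(t)\leqslant\min\{t,2\tau-t\}$ on $I$.
\end{Prop}

\pf{Proposition \ref{Prop:size}} We know that $f(t)\leqslant t$. It suffices to prove $f(t)\leqslant2\tau-t$ on
$I$, since then $f\leqslant\tau<1$. Assume that $f(t)>2\tau-t$ for some $t\in I$. We prove that
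$\langle U_n\psi,\phi\rangle\to0$ for all $\psi,\phi\in\Sch$, which contradicts $U_\infty\neq0$.

\step{Step 1: An approximate orthogonality relation.} Let $s$ be the last zero of $f$ before $t$. Put
$$\chi_n:=\widetilde U_n(s)\psi\,,\qquad Q_n:=\widetilde U_n(t)\widetilde U_n(s)^*\,,\qquad
\phi_n:=\widetilde U_n(t)U_n^*\phi\,.$$
Then $\langle U_n\psi,\phi\rangle=\langle Q_n\chi_n,\phi_n\rangle$, and $\|\chi_n\|_m\leqslant\eta^{-o(1)}$ for every $m$.
Say that $\nu(X(t))=f(t)$; the case of $P(t)$ is identical.

The construction based on \eqref{stepZ} can also be run backward from the time $2\tau$. It reaches $t$, because
$2\tau-t<1$. It provides real numbers $\zeta_n$ with
$$\|(x-\zeta_n)\phi_n\|\leqslant\eta^{-(2\tau-t)-o(1)}\,.$$
Let $r_n:=\max\{\eta_n^{-f(t)},|\zeta_n|\}$. By Proposition \ref{Prop:dir},
$$\nu\big(r^{-1}X^s(t)-r^{-1}\zeta-q(\ell)\big)<0\,,\qquad\ell_n=x\cos\vartheta_n+D\sin\vartheta_n\,,$$
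where the $q_n$ are real polynomials of degree at most some fixed $d\geqslant1$. We have $\nu(q)=0$: either
$\nu(r)=f(t)$ and $\bar q$ is nonconstant, or $\bar q=\pm1$. Since $Z^s(t)$ describes $Q$ and $f(t)>2\tau-t$, there are
$\gamma>0$ and $m$ such that
\begin{equation}\label{ortho}
|\langle Q_nq_n(\ell_n)\chi,\phi_n\rangle|\leqslant C\eta_n^\gamma\|\chi\|_m\,,\qquad\forall\chi\in\Sch\,.
\end{equation}

\step{Step 2: Conclusion.} Let $\beta:=\eta^{\gamma/(m+2)}$, and write $\chi_n=q_n(\ell_n)\chi_n'+\chi_n''$ with
$$\chi_n':=\frac{q_n}{q_n^2+\beta^2}(\ell_n)\chi_n\,,\qquad\chi_n'':=\frac{\beta^2}{q_n^2+\beta^2}(\ell_n)\chi_n\,.$$
The harmonic oscillator group is uniformly bounded for each $\|\cdot\|_m$ and conjugates $\ell_n$ to $x$. So we may
estimate these two terms as if $\ell_n=x$. First, $\|\chi_n'\|_m\leqslant\beta^{-m-1}\eta^{-o(1)}$, and the contribution of
$\chi_n'$ tends to $0$ by \eqref{ortho}. Next, let $R:=\beta^{-1/(4d)}$. By the Remez inequality, the set
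$\{|x|\leqslant R\,;\ |q_n(x)|\leqslant\sqrt\beta\}$ has measure at most $R\beta^{1/(2d)}\eta^{-o(1)}$. Both
$\|\chi_n\|_{L^\infty}$ and $\|x\chi_n\|$ are at most $\eta^{-o(1)}$. Hence the mass of $\chi_n$ on this set and on
$\{|x|>R\}$ tends to $0$. Elsewhere $|\chi_n''|\leqslant\beta|\chi_n|$. Thus $\|\chi_n''\|\to0$. \fin

\subsection{The cost of an excursion}\label{subsec:exc}

\begin{Prop}\label{Prop:exc}
Assume that $f(s)=f(s')=0$ with $s\neq s'$, and that $f>0$ between $s$ and $s'$. Then there are real affine symplectic
images $(\ell,\mu)$ of $\bar Z(s)$ and $(\ell,\mu')$ of $\bar Z(s')$ such that $\mu'=\mu+S'(\ell)$, where $S$ is a
polynomial with real coefficients in $\K$. If $k:=\deg S\geqslant3$, then
$$1-\frac2k\leqslant\frac{|s'-s|}2\,.$$
\end{Prop}

\pf{Proposition \ref{Prop:exc}}

\step{Step 1: Triangular form.} Proposition \ref{Prop:dir}, applied at both ends, gives elements $\ell$ and $\ell'$. By
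\eqref{centr}, $\K[\ell]=\K[\ell']$, so $\ell$ is an affine function of $\ell'$. Choose real linear combinations $\mu$ of
$\bar Z(s)$ and $\mu'$ of $\bar Z(s')$ with $[\ell,\mu]=[\ell,\mu']=i$. Then $\mu'-\mu$ is symmetric and commutes with
$\ell$, so it is of the form $S'(\ell)$.

Let $f^*=f(t^*)$ be the maximum of $f$ between $s$ and $s'$. Set
$$d:=|t^*-s|\,,\qquad d':=|t^*-s'|\,,\qquad\delta:=1-\frac{d+d'}2>0\,.$$
The statement is symmetric in $s$ and $s'$, so we may assume $d'\leqslant d$. Then $f^*\leqslant d'\leqslant1-\delta$. We
must prove that $k\delta\leqslant2$.

\step{Step 2: The nonlinear terms at the maximum.} Let $N(t)$ be the value of $\nu_\rho^s$ on the part of $Z(t)$ of degree
$\geqslant2$ in the frame $Z(s)$. We claim that
\begin{equation}\label{nonlin}
N(t^*)\leqslant f^*+2\rho-1+d\,,\quad\text{provided that }f^*+\rho<1\text{ and }f^*+2\rho-1+d<1\,.
\end{equation}
Go from $s$ to $t^*$ by equal small steps $t\to t'$ of length $\theta$. We have $N(s)=-\infty$ and
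$\nu_\rho^s(Z(t))\leqslant M(t):=\max\{f(t)+\rho,N(t)\}$. If $M(t)+\theta<1$, then \eqref{stepZ} gives
$$N(t')\leqslant\max\{N(t)+\theta,\ 2(M(t)+\theta)-1\}\leqslant\max\{N(t)+\theta,\ 2f(t)+2\rho+2\theta-1\}\,.$$
Since $2f(t)\leqslant f^*+|t-s|$, induction yields $N(t)\leqslant f^*+2\rho-1+|t-s|+\theta$. For small $\theta$, this keeps
$M(t)+\theta<1$ at every step. Letting $\theta\to0$ proves \eqref{nonlin}. The same estimate holds for $(s',d')$.

Fix a small $\gamma>0$. We use \eqref{nonlin} at $s$ with $\rho:=\delta-\gamma$, and at $s'$ with
$\rho':=1-d'-\gamma\geqslant\rho$. In both cases the right-hand side equals $f^*+\rho'-\gamma$, and $f^*+\rho'<1$. Therefore
\begin{equation}\label{both}
\nu_\rho^s(Z(t^*))\leqslant f^*+\rho'\,,\qquad\nu_{\rho'}^{s'}(Z(t^*))\leqslant f^*+\rho'\,,
\end{equation}
and in the second estimate the terms of degree $\geqslant2$ contribute at most $f^*+\rho'-\gamma$.

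\step{Step 3: A momentum that is controlled in both frames.} Replacing $(X,P)=Z(t^*)$ by $(P,-X)$ if necessary, we assume that
$\nu(X)=f^*$. Let $\xi$ be $\eta^{f^*}X$ minus its constant term in the frame $Z(s')$, and let $\pi:=\eta^{-f^*}P$. Then
$[\xi,\pi]=i$. Let $x'$ be the linear part of $\xi$ in this frame. By Step 2,
\begin{equation}\label{xi}
\nu_{\rho'}^{s'}(\xi-x')\leqslant\rho'-\gamma\,.
\end{equation}
In particular $\nu(\xi-x')<0$, so $\bar x'=\bar\xi\neq0$. Choose $p'$ linear in $Z(s')$, with $\nu(p')=0$ and $[x',p']=i$.
Passing from $Z(s')$ to $(x',p')$ does not change $\nu_{\rho'}^{s'}$.

By \eqref{xi}, the linear map $x'^jp'^l\mapsto\xi^jp'^l$ differs from the identity by a map that lowers both $\nu$ and
$\nu_{\rho'}^{s'}$ by at least $\gamma$. Inverting it by a Neumann series, we get
$$\pi=\sum_{j,l}\alpha_{jl}\,\xi^jp'^l\,,\qquad\nu(\alpha_{jl})+(j+l)\rho'\leqslant\nu_{\rho'}^{s'}(\pi)\leqslant2f^*+\rho'\,.$$
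Put $\pi_1:=\pi-\sum_j\alpha_{j0}\xi^j$, so that $[\xi,\pi_1]=i$. The reduction of $\eta^{\nu(\pi_1)}\pi_1$ is a nonzero
combination of the $\bar x'^j\bar p'^l$ with $l\geqslant1$. It does not commute with $\bar\xi$. Hence
$\nu(\pi_1)=\nu([\xi,\pi_1])=0$, and then $\bar\pi_1=\bar p'$ by \eqref{centr}.

\step{Step 4: Conclusion.} By \eqref{both}, $\nu_\rho^s(\xi)\leqslant\rho'$ and $\nu_\rho^s(\pi)\leqslant2f^*+\rho'$. Hence
$$\nu_\rho^s(\pi_1)\leqslant2f^*+\rho'\leqslant1+d'\leqslant2-\delta\,.$$
On the other hand, $\bar\pi_1=\bar p'$ is affine in $(\ell,\mu')$ and does not commute with $\bar\xi\in\K[\ell]$. So it has degree
$k-1$ in the frame $\bar Z(s)$, and $\nu_\rho^s(\pi_1)\geqslant(k-1)(\delta-\gamma)$. Letting $\gamma\to0$ gives $k\delta\leqslant2$. \fin

\subsection{End of the proof}\label{subsec:concl}

We use two elementary facts. First, for unitary operators $Q_n$ preserving $\Sch$,
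\begin{equation}\label{Schur}
zQ_n\phi-Q_nz\phi\to0\ \ \forall\phi\in\Sch\quad\Longrightarrow\quad Q_n\text{ converges strongly to a scalar.}
\end{equation}
Indeed, $(x+iD)Q_nh_0\to0$ forces $Q_nh_0\to e^{i\alpha}h_0$ for some $\alpha$. Applying $x-iD$ repeatedly gives
$Q_nh_j\to e^{i\alpha}h_j$, weakly and hence strongly. Second,
\begin{equation}\label{costineq}
\sum_j\Big(1-\frac2{k_j}\Big)<1\ \text{ and }\ k-1\leqslant\prod_j(k_j-1)\quad\Longrightarrow\quad
1-\frac2k\leqslant\sum_j\Big(1-\frac2{k_j}\Big)\,.
\end{equation}
The only nontrivial cases are $3/5\leqslant2/3$, $5/7\leqslant5/6$ and $7/9\leqslant14/15$.

\begin{Prop}\label{Prop:closed}
A nonzero weak limit $G_\infty$ of circuits $G_n$ of cost $\leqslant\tau<1$ is a circuit of cost $\leqslant\tau$.
\end{Prop}

\pf{Proposition \ref{Prop:closed}} We may assume that the degrees do not depend on $n$. Apply the Iwasawa decomposition to the outer
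Gaussian factors, and the Bruhat decomposition to the middle one. Up to left and right factors in a compact group of Gaussian
operators, which we may discard, $G_n$ has one of the forms
$$\phi\mapsto e^{iS(x)}|\alpha|^{1/2}\phi(\alpha x+\beta)\qquad\text{or}\qquad e^{iS_2}\mathcal F_b\,e^{iS_1}\,.$$
The parameters depend on $n$, and the cost has not increased (a phase of degree $\leqslant2$ is Gaussian). By van der Corput's lemma,
$e^{iS}$ tends weakly to $0$ when the coefficients of $S'$ are unbounded.

For the first form, $G_\infty\neq0$ forces $\alpha$, $1/\alpha$, $\beta$, and then $S'$, to be bounded, and we pass to the limit.

For the second form, $b\to0$ would give $G_\infty=0$. If $b$ has a finite nonzero limit, then $\phi\,\mathcal F_b\,\psi$ converges in
Hilbert--Schmidt norm for all multipliers $\phi,\psi\in C_c^\infty$. So $S_1'$ and $S_2'$ must be bounded, and we pass to the limit again.

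There remains the case $|b|\to\infty$. With $p_j:=S_j'/b$, we have
$$xG_n=G_n\big(p_1(x)+D/b\big)\,,\qquad\big(p_2(x)-D/b\big)G_n=G_nx\,.$$
If $p_1$ were unbounded, dividing by its norm would give $G_\infty p(x)=0$ on $C_c^\infty$ for a polynomial $p\neq0$, hence
$G_\infty=0$. So $p_1$ is bounded, and likewise $p_2$. Next,
$$DG_n=G_n\,b\big[p_2\big(p_1(x)+D/b\big)-x\big]=G_n\big(q(x)+A\big)\,,\qquad q:=b\,(p_2\circ p_1-x)\,,$$
where the polynomial $A$ in $z$ has bounded coefficients. The same argument shows that $q$ is bounded. Hence $p_2\circ p_1\to x$.
It follows that $p_1$ tends to an invertible affine map $\alpha x+\beta$, that $p_2$ tends to its inverse, and that $A\to D/\alpha$.

The pair $(\alpha x+\beta,\ D/\alpha+\lim q)$ equals $G^*zG$ for a circuit $G$ with at most one phase, whose degree $k$ satisfies
$k-1\leqslant(k_1-1)(k_2-1)$. By \eqref{Schur}, $G_nG^*$ tends to a scalar. By \eqref{costineq}, $G$ has cost $\leqslant\tau$. \fin

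\pf{Theorem \ref{thm:Limits}} Fix $\theta\in(0,1/2)$ with $K\theta<\Lambda$. By Proposition \ref{Prop:size}, $f(2\tau)=0$. Choose zeros
$0=s_0<\dots<s_J=2\tau$ of $f$ such that, for each $j$, either $s_j-s_{j-1}\leqslant\theta$ or $f>0$ on $(s_{j-1},s_j)$. In the first
case, \eqref{stepZ} shows that $\bar Z(s_j)$ is a real affine symplectic image of $\bar Z(s_{j-1})$. In the second case, Proposition
\ref{Prop:exc} applies.

Lift the coefficients of all these maps to real sequences with $\nu\leqslant0$, keeping the determinants equal to $1$. We obtain circuits
$G_n$ of cost at most $\frac12\sum(s_j-s_{j-1})=\tau$, such that $G^*zG$ has reduction $\bar Z(2\tau)$. The polynomials $GzG^*$ also have
coefficients with $\nu\leqslant0$. So $G^*\widetilde U(2\tau)$ is described by a pair whose reduction is $z$. By \eqref{Schur}, it converges
strongly to a scalar. Absorbing Weyl operators into $G_n$, we get $U_n-G_n\to0$ strongly, and Proposition \ref{Prop:closed} concludes. \fin

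\section{Proof of Theorem \ref{thm:Main}}

We now construct controls. To produce a phase of degree $k$, we stretch the packet by the factor $\eta^{-(1-2/k)}$ at the rate $\Lambda$,
let the anharmonicity act, and contract the packet again. The unwanted terms of lower degree would be much larger than the desired one, so
they must be cancelled exactly.

Section \ref{subsec:fields} lists the operations provided by strong fields. Section \ref{subsec:jets} gives the finite-dimensional
controllability result needed for the cancellation, and the stretching is carried out in Section \ref{subsec:stretch}. Section
\ref{subsec:macro} treats packets of macroscopic size under (H). We conclude in Section \ref{subsec:end}.

\subsection{Strong fields}\label{subsec:fields}

For fixed $\eta$, let $\cR_\eta(T)$ be the set of unitary operators that are strong limits of propagators of \eqref{Schro} over times $T_j$
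with $\limsup T_j\leqslant T$. It is strongly closed in the unitary group, and $\cR_\eta(T)\cR_\eta(T')\subset\cR_\eta(T+T')$. Reversing the
control in time shows that it is stable under $U\mapsto U^\top$, where $U^\top\phi:=\overline{U^*\overline\phi}$ (in Section 3, bars denote
complex conjugation). Note that
\begin{equation}\label{reverse}
\|U^\top\overline\chi-\overline\phi\|=\|U\phi-\chi\|\,.
\end{equation}

\begin{Prop}\label{Prop:fields}
The set $\cR_\eta(0)$ contains the Weyl operators. For $t\geqslant0$, the set $\cR_\eta(t)$ contains $e^{-itH}$ whenever
$H=\int H_a\,d\mu(a)+\alpha x+\beta$, with $\mu$ a probability measure and $\alpha,\beta\in\R$.
\end{Prop}

\pf{Proposition \ref{Prop:fields}} All generators below are essentially self-adjoint on $C_c^\infty$. So their convergence on $C_c^\infty$ implies
strong convergence of the groups. The control $E=b/\theta$ on $[0,\theta]$ gives $e^{ibx}$ as $\theta\to0$. If $H^0$ is the uncontrolled
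Hamiltonian, then
$$e^{-ibx/\theta}e^{-i\theta H^0}e^{ibx/\theta}=e^{-ib^2/(2\theta)}e^{-i(\theta H^0+bD)}\,,$$
which tends to $e^{-ibD}$ along a sequence $\theta\to0$. These operators generate the Weyl operators. A translation by $a/\eta$ and a constant
control give $H_a+\alpha x+\beta$. Trotter's formula gives finitely supported $\mu$, and a further limit gives all $\mu$. \fin

\subsection{Controllability of classical jets}\label{subsec:jets}

For $m\geqslant2$, let $\mathcal J_m$ be the group of $(m-1)$-jets at $0$ of area-preserving maps of $\R^2$ that fix $0$. It is connected, and
$\mathcal J_2=SL_2(\R)$. Its Lie algebra consists of the polynomials in $(x,p)$ with terms of degrees $2,\dots,m$, under the truncated Poisson bracket.
A \emph{path} is a piecewise constant function $a(t)$ on a bounded interval. It defines the flow $\Phi_t$ of the Hamiltonian $p^2/2+W_{a(t)}(x)$, and
the final value of this flow defines an element of $\mathcal J_m$.

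\begin{Prop}\label{Prop:jets}
Every element of $\mathcal J_m$ is produced by a path. The duration can be bounded uniformly on compact subsets of $\mathcal J_m$.
\end{Prop}

\pf{Proposition \ref{Prop:jets}} Let $\Gamma$ be the semigroup produced by paths.

\step{Step 1: $\Gamma$ has interior points.} Let $\mathfrak h$ be the Lie algebra generated by the $p^2/2+W_a$. Since $V''$ is bounded and nonconstant,
$(V^{(3)})^2$ is nonconstant. So $V^{(3)}(a)V^{(4)}(a)\neq0$ for some $a$. Differentiating in $a$, we find in $\mathfrak h$ a function
$u=x^2/2+\alpha x^3+\cdots$ of $x$ alone, with $\alpha\neq0$. If $u(x),v(x)\in\mathfrak h$, then $u'v'=\{u,\{v,p^2/2+W_a\}\}\in\mathfrak h$. Thus $\mathfrak h$ contains
$u'^2-2u=4\alpha x^3+\cdots$, and then a function $x^j+\cdots$ for each $j\leqslant m$. It therefore contains $x^2,\dots,x^m$, then $p^2$, and then all monomials.
By Krener's theorem (see \cite{Jurdjevic}), the paths of duration $\leqslant1$ produce a set with nonempty interior. Finitely many translates of this set
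cover any compact set. So it remains to prove that $\Gamma=\mathcal J_m$.

\step{Step 2: Induction on $m$.} Two distinct positive values of $V''$ give two periodic one-parameter subgroups, which generate $SL_2(\R)$. This settles
$m=2$.

Let $m\geqslant3$, and assume that $\Gamma$ projects onto $\mathcal J_{m-1}$. The kernel $\mathcal Z$ of the projection is the vector space of forms of degree $m$.
It commutes with the jets tangent to the identity. By Step 1, $\Gamma\cap\mathcal Z$ contains a ball of $\mathcal Z$, with center $\zeta_0$ and radius $\varrho>0$.
Let $\mathcal C$ be the closed convex cone generated by $\Gamma\cap\mathcal Z$. We claim that $\mathcal C=\mathcal Z$.

If $m=3$, take $g\in\Gamma$ with linear part $-I$. For $\zeta\in\Gamma\cap\mathcal Z$, the element $g\zeta^ng$ of $\Gamma\cap\mathcal Z$ equals $-n\zeta+O(1)$. So
$\mathcal C=-\mathcal C$, and the claim follows.

If $m\geqslant4$, take forms $u,v$ of degrees $3$ and $m-1$, and elements $g_\pm,k_\pm\in\Gamma$ equal to $\exp(\pm u),\exp(\pm v)$ modulo $\mathcal Z$. Then
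$g_+^nk_+^ng_-^nk_-^n=\pm n^2\{u,v\}+O(n)$ lies in $\Gamma\cap\mathcal Z$. Changing $u$ to $-u$ changes the sign. The brackets $\{u,v\}$ span $\mathcal Z$, which is an
irreducible $SL_2(\R)$-module. This proves the claim.

A dense convex cone is the whole space. So $-\zeta_0=\sum\alpha_j\zeta_j$, a finite sum with $\alpha_j\geqslant0$ and $\zeta_j\in\Gamma\cap\mathcal Z$. The ball of radius $n\varrho$
around $n\zeta_0+\sum\lfloor n\alpha_j\rfloor\zeta_j=O(1)$ lies in $\Gamma$ for every $n$. Hence $\mathcal Z\subset\Gamma$, and $\Gamma=\mathcal J_m$. \fin

The case $m=2$ has two consequences. First, $\Lambda>0$, because a path with hyperbolic linear part can be repeated. Second, since
$H_a\to\frac12(D^2+V''(a)x^2)$ on $C_c^\infty$ as $\eta\to0$, every Gaussian operator is the strong limit of operators $U_\eta\in\cR_\eta(C)$, with $C$ independent of $\eta$.

\subsection{Stretching the wave packet}\label{subsec:stretch}

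\begin{Prop}\label{Prop:stretch}
Let $0<s<1$ and $0<\Lambda'<\Lambda$. There are numbers $R=R(\eta)\in[\eta^{-s},C\eta^{-s}]$ with the following property. For every real polynomial $S$ of degree at most
$2/(1-s)$, there are $U_\eta\in\cR_\eta(sL/\Lambda'+O(1))$ such that
$$\|U_\eta\psi-\cD_Re^{iS}\psi\|\to0\quad\text{as }\eta\to0\,,\qquad\forall\psi\in L^2(\R)\,.$$
\end{Prop}

\pf{Proposition \ref{Prop:stretch}} We may assume that $\psi\in\Sch$. Since Gaussian operators take a bounded time, we may also assume that $S=O(x^3)$. Fix $m\geqslant3$
with $(m+1)(1-s)>2$. Curves through the origin are considered up to their $(m-1)$-jet.

\step{Step 1: The path.} Take a long path that nearly attains the supremum defining $\Lambda$. Compose it on both sides with rotations, which take a bounded time. We
get a path $\mathsf w$ with linear part $\operatorname{diag}(\lambda,1/\lambda)$, where $\lambda>1$, and with duration at most $(\log\lambda)/\Lambda'$. Its unstable manifold $\Upsilon$ is tangent
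to the $x$-axis. Let $R=\lambda^n$ be the first power of $\lambda$ that exceeds $\eta^{-s}$. We concatenate:
\begin{itemize}
\item a path with linear part $I$ that sends the $x$-axis to $\Upsilon$;
\item $n$ copies of $\mathsf w$;
\item a path with linear part $I$ that sends $\Upsilon$ to the graph $p=\sigma'(x)$, where $\sigma(x):=\eta^2S(x/(\eta R))$.
\end{itemize}
The coefficient of $x^j$ in $\sigma$ is $O(\eta^{2-j(1-s)})=O(1)$. By Proposition \ref{Prop:jets}, the last piece has bounded duration. The total duration is thus
$T\leqslant sL/\Lambda'+O(1)$.

Let $R_t:=\lambda^j$, where $j$ is the number of copies of $\mathsf w$ completed at time $t$. The linear part $A_t$ of $\Phi_t$ has first row $(\alpha_tR_t,\ \beta_t/R_t)$, with $\alpha_t$ and
$\beta_t$ bounded. Because $\mathsf w$ preserves $\Upsilon$, the image of the $x$-axis under $A_t^{-1}\Phi_t$ is the graph of $\frac d{dx}\sigma_t(R_tx)$, where $\sigma_t$ is a polynomial with terms
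of degrees $3,\dots,m$ and with coefficients bounded uniformly in $t$ and $\eta$. We have $\sigma_0=0$ and $\sigma_T=\sigma$.

Let $F_t(x):=W_{a(t)}(x)-V''(a(t))x^2/2$, and let $F_t^m$ be its Taylor polynomial of degree $m$. The flow $A_t^{-1}\Phi_t$ has the Hamiltonian $F_t(\alpha_tR_tx+\beta_tp/R_t)$. On each piece,
the Hamilton--Jacobi equation therefore reads
\begin{equation}\label{HJ}
\partial_t\sigma_t+F_t^m(g_t)=x^{m+1}e_t(x)\,,\qquad g_t(x):=\alpha_tx+\beta_t\sigma_t'(x)\,,
\end{equation}
where $e_t$ is a polynomial with bounded degree and bounded coefficients.

\step{Step 2: Approximate solution.} Let $\cU(t)$ be the propagator of $H_{a(t)}$, and $M_t$ that of its quadratic part. Then $M_t^*\cU(t)$ is generated by
$\eta^{-2}F_t\big(\eta\alpha_tR_tx+\eta\beta_tD/R_t\big)$. Put
$$u:=\eta R_t\leqslant C\eta^{1-s}\,,\qquad S_t(x):=\eta^{-2}\sigma_t(ux)\,.$$
The phase $S_t$ is continuous in $t$, with $S_0=0$ and $S_T=S$. When $e^{iS_t}\psi$ is inserted in the equation for $M_t^*\cU(t)\psi$, the residual has norm
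$$\eta^{-2}\big\|\big((\partial_t\sigma_t)(ux)+F_t(\mathcal Y)\big)\psi\big\|\,,\qquad\mathcal Y:=g_t(ux)+u\beta_tR_t^{-2}D\,.$$
The operator $\mathcal Y/u$ is a polynomial in $z$ with bounded coefficients. Hence
$$\|(F_t-F_t^m)(\mathcal Y)\psi\|\leqslant C\|\mathcal Y^{m+1}\psi\|=O(u^{m+1})\,,\qquad\|(\mathcal Y^j-g_t(ux)^j)\psi\|=O(u^jR_t^{-2})=O(\eta^2u^{j-2})\,.$$
Only the powers $j\geqslant3$ occur in $F_t^m$. By \eqref{HJ}, the residual is $O(u+\eta^{-2}u^{m+1})$, which is bounded by a positive power of $\eta$. Since $T=O(L)$, Duhamel's formula gives
$\|\cU(T)\psi-M_Te^{iS}\psi\|\to0$. Finally, $M_T=\cD_R$ up to a constant phase. \fin

Take $s=1-2/k$, where $k=\deg S\geqslant3$. Let $U_\eta$ and $U_\eta^0$ correspond to the phases $S$ and $0$. By \eqref{reverse}, $(U_\eta^0)^\top U_\eta\to e^{iS}$ strongly, and this takes the time
$2sL/\Lambda'+O(1)$. Since $\TE=2L/\Lambda$, we have proved:
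\begin{equation}\label{realize}
\text{every circuit of cost}<\tau\text{ is the strong limit of some }U_\eta\in\cR_\eta(\tau\TE)\text{ as }\eta\to0\,.
\end{equation}

\subsection{Transport at the macroscopic scale}\label{subsec:macro}

In this subsection we use the macroscopic variable $\eta x$, still denoted by $x$, and $\hbar=\eta^2$. By Proposition \ref{Prop:fields}, the available evolutions are those of
$i\hbar\partial_tu=(-\frac{\hbar^2}2\partial_x^2+W)u$, where $W''$ is any average of translates of $V''$.

\begin{Prop}\label{Prop:macro}
Assume \emph{(H)}. Let $v$ be a real polynomial and $\Theta^\theta$ the flow of $v(x)\partial_x$. There are $T_1,\theta_0,C>0$, independent of $\eta$, with the following property. Let $|\theta|\leqslant\theta_0$,
and let $\phi\in C_c^\infty$ have a support that stays in $(-r_0/2,r_0/2)$ under the flow up to time $\theta$. Then some $U\in\cR_\eta(T_1)$ satisfies
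$$\|U\phi-\Theta^\theta_*\phi\|\leqslant C\hbar\|\phi\|_{H^4}\,.$$
\end{Prop}

\pf{Proposition \ref{Prop:macro}}

\step{Step 1: A WKB solution.} Let $y(t):=\cos(\sqrt\kappa\,t)$, and fix $t_0>0$ with $y\geqslant1/2$ on $[0,t_0]$. Take $\chi\in C_c^\infty(0,t_0)$ with $\chi\geqslant0$ and $\int\chi y^{-2}=1$, and let $\sigma'=v$.
Let $\phi_t$ be the image of $\phi$ under the flow at time $\theta\int_0^t\chi y^{-2}$. Define
$$u(t,x):=y^{-1/2}\exp\Big[\frac i\hbar\Big(\frac{\dot y}{2y}x^2+\theta\chi\,\sigma(x/y)\Big)\Big]\phi_t(x/y)\,.$$
A direct computation shows that $u$ solves the Schr\"odinger equation with the potential
$$\frac\kappa2x^2-\theta\dot\chi\,\sigma(x/y)-\frac{\theta^2\chi^2}{2y^2}\,v(x/y)^2\,,$$
up to a residual of norm $\hbar^2\|\phi_t''\|/(2y^2)$. This potential is a polynomial in $x$ of bounded degree. For small $\theta_0$, assumption (H) shows that it agrees at each time with an available potential on
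$[-r_0,r_0]$, which contains the support of $u$. Freeze it on a sufficiently fine subdivision of $[0,t_0]$, depending on $\hbar$. By Duhamel's formula, we reach $u(t_0)$ with an error $O(\hbar\|\phi\|_{H^2})$. If
$\kappa=0$, then $u(t_0)=\Theta^\theta_*\phi$ and the proof is complete.

\step{Step 2: Completing the period when $\kappa>0$.} Write $\varphi:=\Theta^\theta_*\phi$. The computation of Step 1 with $\theta=0$ shows that $u(t_0)$ is within $O(\hbar\|\phi\|_{H^2})$ of the evolution of $\varphi$ in the
potential $\kappa x^2/2$ at time $t_0$. This evolution equals $-\varphi$ at time $T_1:=2\pi/\sqrt\kappa$. On $[t_0,T_1]$, we use an available potential equal to $\kappa x^2/2$ on $[-r_0,r_0]$.

Let $\zeta\in C_c^\infty(-r_0,r_0)$ equal $1$ near $[-r_0/2,r_0/2]$. By Duhamel's formula, the additional error is at most
$$C\hbar^{-1}\sup_t\|(1-\zeta(X_t))\,b_t\|\,,\qquad X_t:=\alpha x+\beta\hbar D\,,\quad b_t:=X_t^2\varphi\,,$$
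where $\alpha=\cos(\sqrt\kappa\,t)$ and $\beta=\sin(\sqrt\kappa\,t)/\sqrt\kappa$. Now
$$\zeta(X_t)b_t(x)=\frac1{2\pi}\int\hat\zeta(\xi)\,e^{i\xi\alpha x}\,e^{i\hbar\alpha\beta\xi^2/2}\,b_t(x+\hbar\beta\xi)\,d\xi\,.$$
Expand in $\hbar$. The term of order $0$ is $\zeta(\alpha x)b_t=b_t$. The term of order $1$ involves derivatives of $\zeta$ at $\alpha x$, which vanish on the support of $b_t$. The remainder is $O(\hbar^2\|b_t\|_{H^2})$. \fin

\begin{Prop}\label{Prop:H}
Assumption \emph{(H)} holds for $V=\kappa x^2/2+w$ with $\kappa\geqslant0$ and $0\neq w\in C_c^\infty(\R)$. If $V$ satisfies \eqref{AssV} and is bounded below, then \emph{(H)} holds for $V+\varphi$, for some
$\varphi\in C_c^\infty(\R)$ that is arbitrarily small in any given $C^m$ norm.
\end{Prop}

\pf{Proposition \ref{Prop:H}} Let $\operatorname{supp}w\subset[-r_0,r_0]$. Let $\mu$ have the density $\alpha+q(a)$ on $[-2r_0,2r_0]$, where $q$ is a small polynomial and the constant $\alpha$ normalizes the mass. For
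$|x|\leqslant r_0$,
$$\int V''(a+x)\,d\mu(a)=\kappa+\int w''(b)\,q(b-x)\,db\,.$$
Some moment of $w''$ is nonzero, so the last integral maps polynomials onto polynomials. This proves (H). Only the values of $V''$ on $[-3r_0,3r_0]$ were used.

For the second assertion, fix a small $h>0$. Let $g_R$ be the average of the $V''(a+\cdot)$, $a\in h\mathbb Z$, with weights proportional to $(R-|a|)_+$, where $R\in h\mathbb N$. Along a sequence $R\to\infty$, $g_R$ converges in
$C^\infty_{loc}$ to an $h$-periodic function $g$. Its mean value is $\kappa=\lim R^{-2}(V(R)+V(-R)-2V(0))\geqslant0$. The derivatives of $g$ are bounded independently of $h$, so $g-\kappa=O(h^\infty)$ in every $C^m$. For $h$ small
and then $R$ large, there is thus a small $\varphi_0\in C_c^\infty(-h/2,h/2)$ such that $g_R+\varphi_0''=\kappa+w''$ on $(-h/4,h/4)$, with $0\neq w\in C_c^\infty(-h/16,h/16)$. Let $\varphi$ be the sum of the $\varphi_0(\cdot-a)$ over
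$a\in h\mathbb Z\cap[-R,R]$. The first part, applied to the average $g_R+\varphi_0''$ with $r_0=h/16$, gives (H) for $V+\varphi$. \fin

\subsection{Proof of the main result}\label{subsec:end}

\step{Step 1: The lower bound.} Suppose that $\liminf T_\eta/\TE<\tau<1$. There are propagators $U_n$ as in Theorem \ref{thm:Limits} with $\Re\langle U_n\psi_0,\psi_f\rangle>1-\epsilon^2/2>0$. A subsequence converges weakly to a nonzero
operator. This operator is a circuit $G$ of cost $\leqslant\tau$, and $\|G\psi_0-\psi_f\|\leqslant\epsilon$. Hence $c(\epsilon')\leqslant\tau$ for every $\epsilon'>\epsilon$, and $c(\epsilon)\leqslant\tau$ by continuity.

\step{Step 2: Reduction to transport.} Fix $\gamma>0$. There are real polynomials $S_0,S_1$ and nonnegative $\phi_0,\phi_1\in C_c^\infty$ such that
\begin{equation}\label{approx}
\|e^{iS_0}\psi_0-\phi_0\|<\gamma\,,\qquad\|e^{iS_1}\overline{\psi_f}-\phi_1\|<\gamma\,,\qquad\phi_1=\Theta_*\phi_0\,,
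\end{equation}
where $\Theta$ is a finite composition of flows of polynomial vector fields, defined on an interval containing $\operatorname{supp}\phi_0$. Indeed, measurable phases are almost everywhere limits of polynomials. The moduli can be approximated
by square roots of smooth positive probability densities. Two such densities are related by an increasing diffeomorphism $\Theta_0$, and we cut off the first one. Finally, on a compact set, the time-dependent vector field of the isotopy
$(1-t)\mathrm{Id}+t\Theta_0$ can be approximated in $C^1$ by polynomial fields that are piecewise constant in time.

\step{Step 3: The upper bounds in \eqref{bounds}.} By \eqref{realize}, $\limsup T_\eta/\TE\leqslant c(\epsilon)$. Let $\Psi'=\Theta$. By stationary phase, $|\mathcal F_b(e^{ib\Psi}\phi_0)|\to\phi_1$ pointwise as $b\to+\infty$. The convergence also
holds in $L^2$, since the norms are equal. Fix a large $b$ and approximate the phases by polynomials. We obtain a circuit $e^{iS}\mathcal F_be^{i\widetilde S}$ that sends $\psi_0$ within $3\gamma$ of $\psi_f$. Its cost is less than $2$, so $c(\epsilon)<2$.

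\step{Step 4: Under (H), $\limsup T_\eta/\TE\leqslant1$.} Let $\Lambda'<\Lambda$, and let $s\in(1/2,1)$ be so close to $1$ that Proposition \ref{Prop:stretch} applies to $S_0$ and $S_1$. Fix $\varrho>0$ so small that, after dilation by $\varrho$, the
flows in \eqref{approx} keep the support of $\phi_0$ inside $(-r_0/2,r_0/2)$. We follow the chain
$$\psi_0\ \longrightarrow\ \cD_R\phi_0\ \longrightarrow\ \cD_{\varrho/\eta}\phi_0\ \longrightarrow\ \cD_{\varrho/\eta}\phi_1\ \longrightarrow\ \cD_R\phi_1\ \longrightarrow\ \psi_f\,.$$
The first and last arrows come from Proposition \ref{Prop:stretch} and \eqref{reverse}. Each takes the time $sL/\Lambda'+O(1)$, with an error at most $\gamma+o(1)$.

The middle arrow uses Proposition \ref{Prop:macro} a bounded number of times, with an error $O(\hbar)$.

The second and fourth arrows use Proposition \ref{Prop:macro} with $v(x)=x$, at most $(1-s)L/\theta_0+O(1)$ times each. In the macroscopic variable, the states involved have $H^4$ norm $O(\eta^{-4(1-s)})$. The total error for these arrows is
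$O(L\eta^{2-4(1-s)})=o(1)$.

Taking $\gamma<\epsilon/2$, we get, for small $\eta$,
$$T_\eta(\psi_0,\psi_f,\epsilon)\leqslant\frac{2L}{\Lambda'}+C(1-s)L+O(1)\,,$$
where $C$ depends only on $V$. Letting $s\to1$ and $\Lambda'\to\Lambda$ completes the proof of Theorem \ref{thm:Main}. \fin

\pf{Corollary \ref{cor}} By Proposition \ref{Prop:closed}, the states $Gh_0$, with $G$ of cost $\leqslant\tau<1$, form a closed subset of $\mathcal S$. If $\psi_f$ is outside this set, then $c(\epsilon)\geqslant\tau$ for small $\epsilon$. Only finitely many
costs lie below any $\tau<1$, and $T_\eta$ is monotone in $\epsilon$. So it suffices to examine the circuits $G$ of cost $<1$ with $Gh_0=\psi_f$. Assertion (a) follows, since the least positive cost is $1/3$.

Let $A:=x+iD$. The annihilator of $h_0$ in $\cW(\C)$ is the left ideal generated by $A$. Hence the annihilator of $Gh_0$ is generated by $GAG^*$.

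In case (b), $M:=e^{-iS}G$ fixes $h_0$. So $MAM^*$ is a scalar multiple of $A$, and $M$ is Gaussian. Thus $G^*zG$ has degree $k-1$. This degree is at most $\prod(k_j-1)$, so the cost of $G$ is at least $1-2/k$ by \eqref{costineq}. The circuit
$e^{iS}$ has exactly this cost.

In case (c), $h_n$ is annihilated by $A^{n+1}$ and by $A^*A-2n$. If $h_n=Gh_0$, the top-degree symbol of $GAG^*$ divides both $(x+ip)^{n+1}$ and $x^2+p^2$. Then $GAG^*$ has degree at most $1$, and $h_n$ is a Gaussian state, which is false. So no such
circuit exists. \fin

\end{document}
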